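\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remdef}[theorem]{Definition and Remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mlab}{\mathcal{M}^{\mathrm{lab}}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\dist}{dist}
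\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Connected divisors and walls of special position]{Connected divisors
and walls of special position in moduli spaces for tropical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We first prove that every divisor made up of cones of the moduli space
$\M_{0,n}$ of rational tropical curves is connected in codimension $1$. So
local irreducibility implies global irreducibility for all $n$, which answers a
question of Gathmann and Schroeter. We then extend their theorem that the point
configurations lying on a degenerate rational plane curve form a tropical cycle
of codimension $1$. We prove it, with explicit weights, for rational curves in
any $\R^r$ satisfying arbitrary linear and Psi-class conditions, and we prove
it for plane curves of every genus.
\end{abstract}

\maketitle

\section{Introduction}

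In algebraic geometry, a locally irreducible variety is irreducible as soon as
it is connected. For tropical cycles the same holds with connectedness in
codimension $1$. Gathmann and Schroeter \cite{GS} studied these notions for
divisors in the moduli space $\M_{0,n}$ of rational $n$-marked tropical curves.
They found by a case analysis that for $n\le 6$ a locally irreducible divisor
is always irreducible, and asked whether this remains true for $n>6$
\cite[Proposition 2.36 and Question 2.37]{GS}. We show that it does, for a
reason that has nothing to do with irreducibility: \emph{every} divisor in
$\M_{0,n}$ is connected in codimension $1$, whatever the signs of its weights
(Theorem \ref{thm-conn}). Divisors are understood here to consist of cones of
$\M_{0,n}$, as in the arguments of \cite{GS}. This convention cannot be dropped
(Remark \ref{rem-bump}).

The rest of the paper is independent of this and concerns enumerative problems.
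When the conditions of such a problem move, the tropical curves satisfying them
degenerate along certain walls. For plane curves of any genus these walls were
analyzed one at a time in \cite{GM}, in order to prove the invariance of
Mikhalkin's count \cite{M1}. A global statement about them was given in
\cite[Proposition 3.14]{GS}: for rational plane curves, the walls form a
tropical cycle of codimension $1$. This is version (v2) of the set of
\emph{points in special position} of that paper. The arguments there are
limited to genus $0$, to the ambient space $\R^2$, and to at most one Psi-class
condition.

We lift each of these three restrictions. For rational curves in $\R^r$ with
arbitrary linear incidence conditions and an arbitrary product of Psi-classes,
the special conditions are the support of an explicit cycle of codimension $1$
with positive weights (Theorem \ref{thm-rational}). For plane curves of any
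genus and degree, the points in special position also support such a cycle
(Theorem \ref{thm-genus}), although in positive genus we do not obtain a
combinatorial formula for its weights. The only hypothesis in either case is
that there are curves to be counted. As a consequence, the chambers of general
position are convex, and form the normal fan of a lattice polytope (Corollary
\ref{cor-chambers}). The other version (v1) of special position in \cite{GS},
which asks for infinitely many curves, has no such extension. In fact, the
statement made there needs a correction already for rational plane curves
(Example \ref{ex-v1}).

Both theorems come from a criterion that produces tropical hypersurfaces from
families of algebraic curves (Proposition \ref{prop-crit}). It does not need a
balanced moduli space, and it shows in particular that the special locus has no
parts of higher codimension. Related purity questions for projections of
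tropical varieties were raised by Esterov \cite[Section 2]{E}, and tropical
non-properness sets of polynomial maps were studied by El Hilany \cite{EH}. In
positive genus we also have to account for tropical curves that do not come
from algebraic ones. This is done by a combinatorial deformation argument
(Proposition \ref{prop-boundary}).

\section{(Locally) irreducible divisors in $\M_{0,n}$}

In this section we show that any two divisors in $\M_{0,n}$ have a face of
codimension $1$ in common, and deduce the irreducibility statement from this.
We refer to \cite{AR,GKM} for tropical fans and cycles. Recall that $\M_{0,n}$
is a fan of dimension $n-3$ whose cones correspond to the combinatorial types
of trees with $n$ labeled ends. In codimension $1$ these trees have one
$4$-valent vertex. In codimension $2$ they have either two $4$-valent vertices
or one $5$-valent vertex. All other vertices are $3$-valent.

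\begin{convention}\label{conv-div}
As in \cite[Lemma 2.28, Example 2.33, and Proposition 2.36]{GS}, a
\emph{divisor} in $\M_{0,n}$ is a balanced assignment of integer weights, not
all zero, to the codimension-$1$ cones of $\M_{0,n}$. Its cones are those of
non-zero weight, together with their faces.
\end{convention}

\begin{remdef}[Irreducibility and connectedness]\label{def-irred}
A cycle is \emph{(globally) irreducible} if all cycles of the same dimension
supported on it are rational multiples of it. It is \emph{locally irreducible}
if its stars at all cones of codimension $1$ are irreducible. It is
\emph{connected in codimension $1$} if any two maximal cones can be joined by a
chain of maximal cones in which neighbors share a facet. The last two
properties together imply the first \cite[Lemma 2.23]{GS}.
\end{remdef}

\begin{remark}[Weights of a divisor]\label{rem-weights}
The $4$-valent vertex of a codimension-$1$ type partitions $\{1,\dots,n\}$ into
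four parts. (Parts of partitions are always non-empty.) The weight of a divisor
on the corresponding cone depends only on this unordered partition
\cite[Lemma 2.28]{GS}. So we can regard a divisor as a function
$w(\,\cdot\,,\cdot\,,\cdot\,,\cdot\,)$ on such partitions.

For a partition into five parts $A_1,\dots,A_5$, let $w_{ij}$ be the value of
$w$ on the partition obtained by merging $A_i$ and $A_j$. Then
\begin{equation}\label{eq-five}
  w_{ij}+w_{kl}=w_{ik}+w_{jl}\qquad\text{for distinct } i,j,k,l.
\end{equation}
To see this, take the balancing condition at a cone with a $5$-valent vertex
inducing the given partition. Apply to it the forgetful map to $\M_{0,4}$ that
keeps one end from each of $A_i,A_j,A_k,A_l$. The three rays of $\M_{0,4}$ must
then occur with equal coefficients, and two of these coefficients are the two
sides of \eqref{eq-five}.
\end{remark}

The key observation is that every divisor looks like a multiple of a Psi-class
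when only a suitable subset of the ends is allowed to move.

\begin{lemma}[Minimal sets]\label{lem-min}
For every divisor $w$ there is a set $S\subsetneq\{1,\dots,n\}$ with $|S|\ge3$
such that $w(A,B,C,S^c)\ne0$ for all partitions $S=A\sqcup B\sqcup C$.
\end{lemma}

\begin{proof}
Choose $S$ minimal with respect to inclusion such that $w(A,B,C,S^c)\ne0$ for
\emph{some} partition of $S$. Let $S=A_1\sqcup\dots\sqcup A_4$ and $A_5=S^c$.
By minimality we have $w_{i5}=0$ for $i\le4$. So \eqref{eq-five} with $l=5$
shows that the six numbers $w_{ij}$ with $i<j\le4$ agree. Hence $w(A,B,C,S^c)$
is unchanged if we split one of the three parts of $S$ in two and then merge
any two of the resulting four.

Now fix distinct $a,b\in S$. At most one such move makes $\{a\}$ a part, and at
most one more leads to the partition $\{a\},\{b\},S\setminus\{a,b\}$. So all
partitions of $S$ give the same value.
\end{proof}

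\begin{proposition}\label{prop-meet}
For $n\ge5$, any two divisors in $\M_{0,n}$ have a common cone of dimension
$n-5$.
\end{proposition}

\begin{proof}
Assume that $w$ and $w'$ have no such cone. By considering the resolutions of a
$5$-valent vertex we conclude:
\begin{itemize}
\item[$(*)$] A partition with $w\ne0$ and a partition with $w'\ne0$ never have
a common refinement into at most five parts.
\end{itemize}
Choose sets $S$ for $w$ and $S'$ for $w'$ as in Lemma \ref{lem-min}, and put
$I=S\cap S'$ and $R=(S\cup S')^c$. We derive a contradiction in each of four
cases.

(a) Let $I=\emptyset$. Then there is a tree with two $4$-valent vertices, one
of which splits $S$ and the other $S'$ into three parts. Its cone is a face of
a cone of $w$ and of a cone of $w'$, contrary to our assumption.

(b) Let one set contain the other, say $S\subset S'$. Write
$S=A\sqcup B\sqcup C$, and split $S'$ into $A$, $B$, and
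$C\cup(S'\setminus S)$. This contradicts $(*)$.

(c) Let $|I|\ge2$, with neither set containing the other. Write
$I=I_1\sqcup I_2$. Split $S$ into $I_1,I_2,S\setminus I$ and $S'$ into
$I_1,I_2,S'\setminus I$. Again this contradicts $(*)$.

(d) Let $|I|=1$. Write $S=I\sqcup A\sqcup B$ and $S'=I\sqcup A'\sqcup B'$. By
$(*)$ we must have $R\ne\emptyset$. Equation \eqref{eq-five} for the five parts
$A'\cup B'$, $R$, $A$, $B$, $I$ gives
\begin{align*}
  &w(A'\cup B'\cup R,A,B,I)+w(A\cup B,A'\cup B',R,I)\\
  &\qquad=w(A\cup A'\cup B',B,R,I)+w(B\cup R,A'\cup B',A,I).
\end{align*}
As $w'(A\cup B\cup R,A',B',I)\ne0$, the second term on each side vanishes by
$(*)$. The first term on the left is non-zero by the choice of $S$. So
$w(A\cup A'\cup B',B,R,I)\ne0$, and by symmetry
$w'(A\cup A'\cup B,B',R,I)\ne0$. But both of these partitions are refined by
$A\cup A'$, $B$, $B'$, $R$, $I$, in contradiction to $(*)$.
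\end{proof}

\begin{theorem}\label{thm-conn}
For all $n\ge4$, every divisor in $\M_{0,n}$ is connected in codimension $1$.
In particular, a locally irreducible divisor in $\M_{0,n}$ is globally
irreducible.
\end{theorem}

\begin{proof}
For $n=4$ a divisor has only one cone. For $n\ge5$, decompose the divisor into
its components with respect to connectedness in codimension $1$. Each balancing
condition involves only one component, so the components are divisors
themselves. By Proposition \ref{prop-meet} there is just one of them. The
second statement now follows from Remark \ref{def-irred}.
\end{proof}

\begin{remark}[Other fan structures]\label{rem-bump}
Without Convention \ref{conv-div} both statements fail for every $n\ge6$. Set
$d=n-3$, pick linearly independent lattice vectors $b_1,\dots,b_d$ in the
interior of a maximal cone, and subdivide the cone they span at
$b_0=b_1+\dots+b_d$. Take a rational function that is linear on the pieces,
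positive at $b_0$, and zero outside this cone. Its Weil divisor consists of the
cones spanned by $d-1$ of the vectors $b_0,\dots,b_d$. It is locally
irreducible, since each face of codimension $1$ has exactly three adjacent
cones, with pairwise independent normal vectors. Two such cycles in different
maximal cones meet only at the origin. As $d\ge3$, their sum is locally but not
globally irreducible.
\end{remark}

\section{The set of conditions in special position for rational tropical curves
in $\R^r$}

We begin with the algebraic criterion on which this section and the next one
are based.

\begin{remdef}[Tropical hypersurfaces]\label{def-hyp}
Let $K$ be the algebraically closed field of convergent Puiseux series in $t$,
with valuation $\ord:K^*\to\Q$. A $K$-valued point $x$ of a complex variety is
a germ of an arc. If the variety is projective, this arc has a limit $\lim x$
at $t=0$.

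For a non-zero complex Laurent polynomial $F=\sum_a c_az^a$ in $d$ variables we
set $\trop F(Q)=\min\{a\cdot Q: c_a\ne0\}$ for $Q\in\R^d$. Let $T(F)$ be the
set of all $Q$ for which this minimum is attained at least twice. It is the
support of a tropical fan of codimension $1$ with positive weights, namely the
lattice lengths of the edges of the Newton polytope of $F$. By Kapranov's
theorem, every zero $z\in(K^*)^d$ of $F$ has $\ord z\in T(F)$. Conversely, if
$F$ is irreducible and $Q\in T(F)$ is rational, the zeros with $\ord z=Q$ are
Zariski dense in $\{F=0\}$ \cite[Theorems 3.1.3 and 3.2.3]{MS}. Likewise, the
points of any given rational valuation are Zariski dense in $(K^*)^d$.
\end{remdef}

\begin{proposition}[Criterion for a tropical hypersurface]\label{prop-crit}
Let $U$ be a complex variety, and let $e:U\to(\C^*)^d$ be a morphism that is
dominant on every irreducible component. Let $\pi:U\to M$ be a morphism to a
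projective variety, and let $Z\subset M$ be a finite set. Assume that
$S\subset\R^d$ is a finite union of closed rational polyhedral cones of
dimension less than $d$ with
\[ S\cap\Q^d=\{\ord e(x):\ x\in U(K),\ \lim\pi(x)\notin Z\}. \]
Then $S=T(G)$ for a Laurent polynomial $G$.
\end{proposition}

\begin{proof}
Let $Q_0\in S$ be rational. We will find a Laurent polynomial $a_0$ with
$Q_0\in T(a_0)\subset S$.

Pick $x_0\in U(K)$ with $\ord e(x_0)=Q_0$ and $z_0:=\lim\pi(x_0)\notin Z$.
Embed $M$ in a projective space. Choose linear forms $\lambda_0,\lambda_1$
without zeros on $Z$ such that $\lambda_0(z_0)\ne0$ and $\lambda_1(z_0)=0$. Let
$U'$ be the open subset $\{\lambda_0\circ\pi\ne0\}$ of a component of $U$
containing $x_0$, and consider the regular function
$u=(\lambda_1/\lambda_0)\circ\pi$ on $U'$. Then $\ord u(x_0)>0$, where we allow
the value $\infty$. On the other hand,
\begin{equation}\label{eq-unit}
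  \ord u(x)=0\qquad\text{for all $x\in U'(K)$ with $\ord e(x)\notin S$.}
\end{equation}
Since $e$ is dominant such points $x$ exist, so $u$ is not identically zero.
Moreover, \eqref{eq-unit} shows that $(e,u):U'\to(\C^*)^d\times\C$ is not
dominant, as its image contains no point of valuation $(Q,1)$ with $Q\notin S$.
The closure of this image is therefore an irreducible hypersurface, with an
equation
\[ F=\sum_{j\ge0}a_j(z)\,u^j,\qquad a_0\ne0. \]
The image of $U'$ contains a dense open subset of this hypersurface. So by
Remark \ref{def-hyp} every rational point of $T(F)$ is of the form
$(\ord e(x),\ord u(x))$, and \eqref{eq-unit} gives
\begin{equation}\label{eq-vertical}
  (Q,y)\in T(F)\cap\Q^{d+1}\ \text{ and }\ y\ne0\quad\Longrightarrow\quad
  Q\in S.
\end{equation}

Set $A_j=\trop a_j$ for the non-zero coefficients. For rational $Q\notin S$,
the function $y\mapsto\min_j(A_j(Q)+jy)$ equals $A_0(Q)$ for large $y$, and by
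\eqref{eq-vertical} it has no break at any $y>0$. Hence $A_j(Q)\ge A_0(Q)$ for
all $j$. By continuity this holds on all of $\R^d$.

It follows that for $y>0$ only monomials of $a_0$ attain the minimum in
$\trop F(Q,y)$. So $T(a_0)\times\R_{>0}\subset T(F)$, and thus
$T(a_0)\subset S$ by \eqref{eq-vertical}. It also follows that
\[ a_0(e(x_0))=-\sum_{j\ge1}a_j(e(x_0))\,u(x_0)^j \]
has valuation greater than $A_0(Q_0)$. So the lowest terms on the left cancel,
which means that $Q_0\in T(a_0)$.

Finally, fix a fan structure on $S$. By the balancing condition, every tropical
hypersurface contained in $S$ is a union of closed $(d-1)$-dimensional cones of
this fan (compare \cite[Remark 2.19]{GS}). So only finitely many sets $T(a_0)$
occur as $Q_0$ varies. Their union is closed and contains $S\cap\Q^d$, hence it
equals $S$. We can take for $G$ the product of one polynomial for each of these
sets.
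\end{proof}

We now set up the enumerative problem.

\begin{construction}[Rational curves with linear and Psi-class conditions]
\label{con-rational}
Let $n,r\ge1$, and let $\Delta=(v_1,\dots,v_m)$ consist of non-zero vectors in
$\Z^r$ with sum zero. A \emph{parametrized tropical curve} of degree $\Delta$
is a connected metric graph $\Gamma$, all of whose vertices have valence at
least $3$, together with a continuous map $h:\Gamma\to\R^r$. This map is affine
with an integer direction vector on each edge, and the outgoing directions at
each vertex sum to zero. There are $m$ labeled ends of directions
$v_1,\dots,v_m$, and $n$ contracted ends $x_1,\dots,x_n$ called
\emph{markings}. The \emph{genus} is the first Betti number of $\Gamma$. With
$N=n+m$, the curves of genus $0$ form the tropical fan
$\Mlab_{0,n}(\R^r,\Delta)\cong\M_{0,N}\times\R^r$, where the second factor
records $h(x_1)$ \cite[Section 4]{GKM}.

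Fix integers $k_1,\dots,k_n\ge0$ with sum $k\le N-4$. (For $k=N-3$ the fan $X$
below would be just $\R^r$, and no curve could degenerate.) For a vertex $V$,
let $k_V$ be the sum of the $k_i$ over the markings adjacent to $V$. By
\cite[Theorem 4.1]{KM} the fan
\[ X=(\psi_1^{k_1}\cdots\psi_n^{k_n}\cdot\M_{0,N})\times\R^r \]
consists of the curves with $\val V\ge k_V+3$ for all $V$. Its maximal cones
are those with equality everywhere, and they have weight
$\prod_Vk_V!/\prod_ik_i!$.

Fix also rational linear subspaces $L_1,\dots,L_n\subset\R^r$, and consider the
morphism
\[ \ev:X\to\prod_{i=1}^n\R^r/L_i\cong\R^d,\qquad
   (\Gamma,h)\mapsto(h(x_1),\dots,h(x_n)). \]
We assume that $X$ and its image both have dimension $d$. In other words, the
number of curves satisfying general conditions is finite and not zero.
\end{construction}

\begin{definition}[Conditions in special position]
A point $Q\in\R^d$ is \emph{in special position} if $\ev^{-1}(Q)$ is infinite
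or meets the codimension-$1$ skeleton $X'$ of $X$.
\end{definition}

For $r=2$, $L_i=0$, and $k=0$ this is version (v2) of
\cite[Definition 3.5]{GS}. For $k\ge2$, the lack of suitable weights on $X'$
was pointed out in \cite[Remark 3.17]{GS}. They can be supplied by imitating
the definition of the classical class $\kappa_1$.

\begin{lemma}[Weights on the skeleton]\label{lem-kappa}
For a maximal cone $\tau$ of $X'$, let $V_\tau$ be the unique vertex of valence
$k_{V_\tau}+4$. Then $X'$ is a tropical fan with the positive weights
\[ w(\tau)=\binom{k_{V_\tau}+2}{2}\cdot\frac{\prod_Vk_V!}{\prod_ik_i!}. \]
\end{lemma}

\begin{proof}
Add a marking $x_0$ and consider the cycle
$\psi_0^2\psi_1^{k_1}\cdots\psi_n^{k_n}\cdot\M_{0,N+1}$. Its maximal types are
obtained from the types $\tau$ by attaching $x_0$ at $V_\tau$, and their
weights are $w(\tau)$. Forgetting $x_0$ preserves all bounded edges of these
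types and their lengths. So $X'$ with the given weights is the product of
$\R^r$ with the push-forward of this cycle along the forgetful map. Hence it is
balanced \cite[Proposition 4.6]{AR}.
\end{proof}

\begin{remark}[Tropicalization of curves]\label{rem-trop}
We will use the following standard facts, see \cite[Section 2]{T} and
\cite[Section 5]{BPR}. Let $(\Sigma;p_1,\dots,p_n,q_1,\dots,q_m)$ be a smooth
marked curve of genus $g$ over $K$. Let $f$ be a map \emph{of degree $\Delta$}
on it, i.e.\ a morphism from $\Sigma\setminus\{q_1,\dots,q_m\}$ to the
$r$-dimensional torus whose vector of vanishing orders at $q_j$ is $v_j$. Let
$\Gamma$ be the dual graph of the stable limit of the marked curve, where a
node with local equation $zz'=s$ gives an edge of length $\ord s$. Then
$\ord\circ f$ induces a parametrized tropical curve $(\Gamma,h)$ of degree
$\Delta$ and genus at most $g$, with $h(x_i)=\ord f(p_i)$. The values of
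$\ord\circ f$ are exactly the rational points of $h(\Gamma)$.
\end{remark}

\begin{theorem}[Special position for rational curves]\label{thm-rational}
In the situation of Construction \ref{con-rational}, the set $S$ of conditions
in special position is the support of the tropical fan $\ev_*(X')$ of
codimension $1$ in $\R^d$. Its weight at a general point $Q\in S$ is
\[ \sum_{\tau:\ Q\in\ev(\tau)}w(\tau)\cdot\mult(\tau). \]
Here $\tau$ runs over maximal cones of $X'$, and $\mult(\tau)$ is the gcd of
the maximal minors of the $d\times(d-1)$ matrix of $\ev$ on $\tau$, in the
coordinates given by $h(x_1)$ and the edge lengths.
\end{theorem}

\begin{proof}
We first check that $S=\ev(|X'|)$. An infinite fiber of $\ev$ contains two
points of the same cone. They do not differ just by a translation, since
otherwise $\ev$ would be injective on no cone and its image would have
dimension less than $d$. So the line through them meets the boundary of the
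cone, and the fiber meets $X'$.

Next we realize $X$ by general sections of the classical Psi-classes (compare
\cite[Section 1.5]{GLRS}). The class $\psi_i$ on the classical moduli space
$\overline M_{0,N}$ is base point free, and the associated morphism embeds
$M_{0,N}$ as an open subset of $\PP^{N-3}$ \cite{K}. Let $\overline W$ be the
intersection of $k_i$ general members of $|\psi_i|$ for all $i$, and put
$W=\overline W\cap M_{0,N}$. By Bertini's theorems $\overline W$ is smooth and
transverse to all boundary strata, and $W$ is irreducible since its dimension
$N-3-k$ is positive.

The closed stratum of a combinatorial type is
$\prod_V\overline M_{0,\val V}$. All top intersection numbers of Psi-classes in
genus $0$ are positive. So the restriction of $\prod_i\psi_i^{k_i}$ to this
stratum is non-zero if and only if $k_V\le\val V-3$ for all $V$. By
transversality, $\overline W$ therefore meets exactly those open strata whose
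types occur in $X$. The set $Z$ of its points in the strata of the maximal
cones of $X$ is finite, because these strata have dimension $k$.

Let $U=W\times(\C^*)^r$, with the projection $\pi:U\to\overline W$. A point of
$U$ determines a unique map $f$ of degree $\Delta$ on $\PP^1$ for which
$f(p_1)$ is the given point of $(\C^*)^r$. Taking each $f(p_i)$ modulo the
subtorus corresponding to $L_i$ defines a morphism $e:U\to(\C^*)^d$. By Remark
\ref{rem-trop}, each $x\in U(K)$ gives a tropical curve $C\in|X|$ with
$\ev(C)=\ord e(x)$. This curve lies in $|X'|$ if and only if
$\lim\pi(x)\notin Z$.

Every rational point of $|X|$ arises in this way. Indeed, at a point of
$\overline W$ in the corresponding open stratum, the smoothing parameters $s_E$
of the nodes are part of a coordinate system on $\overline W$. So we can take
an arc with $s_E=t^{\ell_E}$ for the given edge lengths $\ell_E$, and set
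$f(p_1)=t^{h(x_1)}$. As the image of $\ev$ has dimension $d$, it also follows
that $e$ is dominant.

Hence Proposition \ref{prop-crit} applies and shows that $S$ has pure dimension
$d-1$. So $S$ is already the union of the images of those maximal cones of $X'$
on which $\ev$ is injective. Since the weights of Lemma \ref{lem-kappa} are
positive, this union is the support of $\ev_*(X')$. The formula is the
definition of the push-forward, with the lattice indices expressed by minors as
in \cite[Lemmata 3.20 and 3.23]{GS}.
\end{proof}

\section{The set of points in special position for plane tropical curves of
arbitrary genus}

From now on let $r=2$, and let $\Delta=(v_1,\dots,v_m)$ span $\R^2$. Denote by
$g_\Delta$ the number of interior lattice points of the Newton polygon dual to
$\Delta$. We fix a genus $g$ with $0\le g\le g_\Delta$, which is the range in
which there are curves to count, and set $n=m+g-1$.

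A \emph{curve} will be a parametrized tropical curve of degree $\Delta$ as in
Construction \ref{con-rational}, with either $n$ markings or none. Loops,
multiple edges, and contracted bounded edges are allowed. Whenever we shrink
edges to length zero or forget markings, we remove vertices of valence less
than $3$ in the usual way. This does not change the image $h(\Gamma)$.

\begin{remdef}[Points in special position]\label{def-special}
A marked curve of genus at most $g$ is called \emph{degenerate} unless it is
$3$-valent of genus $g$. Equivalently, it has fewer than $3g-3+m+n$ bounded
edges. A configuration $Q\in(\R^2)^n$ is \emph{in special position} if the set
of curves of genus at most $g$ with $h(x_i)=Q_i$ for all $i$ is infinite or
contains a degenerate curve. We denote the set of these configurations by $S$.
For $g=0$ this is again version (v2) of \cite{GS}.

The directions of all edges are bounded in terms of $\Delta$, so there are only
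finitely many combinatorial types of genus at most $g$ (compare
\cite[Proposition 2.1]{NS}). The curves of one type are parametrized by a
relatively open cone. Its coordinates are the position of one vertex and the
edge lengths, subject to two linear \emph{loop equations} for each element of a
basis of $H_1(\Gamma,\Z)$. If two curves of the same type pass through $Q$, the
line joining them meets the boundary of this cone. So $S$ is simply the set of
configurations on a degenerate curve.
\end{remdef}

The loop equations can be dependent, and a degenerate curve need not be the
tropicalization of an algebraic one. Our first goal is to show that $S$ can
nevertheless be described using only well-behaved types.

\begin{definition}[Simple curves, flows, and moments]
A vertex of an unmarked curve is \emph{flat} if the adjacent directions do not
span $\R^2$. We call an unmarked curve \emph{simple} if it is $3$-valent and
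has no flat vertex. In particular it has no contracted edge. No condition is
imposed on the self-intersections of its image. A marked curve is
\emph{simple} if it arises from a simple unmarked one by attaching the markings
at distinct points that are not vertices.

A \emph{flow} on a graph assigns a number to each oriented edge, including the
ends, such that the number changes sign with the orientation and the outgoing
numbers at each vertex sum to zero. The \emph{moment} of an oriented edge $E$
of direction $v_E$ is $\mu_E=\det(h(P),v_E)$ for any $P\in E$, as in \cite{M2}.
By the balancing condition the moments form a flow.
\end{definition}

\begin{lemma}[Moments as coordinates]\label{lem-moments}
For a simple unmarked type of genus $g'$, the moments define an isomorphism
from the linear span of its cone to the space of flows, which has dimension
$m+g'-1$. The loop equations of a simple type, marked or not, are independent.
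\end{lemma}

\begin{proof}
A flow prescribes a line in $\R^2$ for each edge. At each vertex the three
lines have pairwise independent directions, and they pass through one point by
the flow condition. So a flow determines the positions of all vertices, and
hence unique real edge lengths solving the loop equations. This is inverse to
the moment map.

As the graph is connected and has an end, the flow conditions at the vertices
are independent. So the flows form a space of dimension $m+g'-1$. There are
$2+(3g'-3+m)$ coordinates, hence the loop equations have rank $2g'$.
Subdividing edges by markings does not change this rank.
\end{proof}

\begin{lemma}[Resolving one vertex]\label{lem-star}
Let $u_1,\dots,u_k\in\Z^2\setminus\{0\}$ span $\R^2$ and have sum zero. For all
$(\mu_1,\dots,\mu_k)$ with sum zero, outside finitely many proper linear
subspaces, there is a simple rational curve whose ends have directions $u_j$
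and moments $\mu_j$.
\end{lemma}

\begin{proof}
We first show by induction on $k$ that some simple rational curve with these
directions exists. This is clear for $k=3$. For $k>3$ it suffices to find two
independent vectors such that the collection still spans $\R^2$ after replacing
them by their sum. Say $u_1,u_2$ are independent. If this pair does not work,
then $u_3,\dots,u_k$ are all parallel to $u_1+u_2$. In this case the pair
$u_1,u_3$ works, since $u_2,u_4$ are independent.

Now add one marking $x_1$. On the $k$-dimensional fan
$\Mlab_{0,1}(\R^2,(u_1,\dots,u_k))$ the moment of the $j$-th end $y_j$ is the
linear function
\[ \det(h(x_1),u_j)+\frac12\sum_{l\ne j}
   \big(\dist(x_1,y_l)-\dist(y_j,y_l)\big)\det(u_l,u_j). \]
So $k-1$ of these moments and the first coordinate of $h(x_1)$ define a
morphism of fans to $\R^k$. By Lemma \ref{lem-moments} it is injective on the
cone of a simple type with $x_1$ on a non-vertical edge. The weighted number of
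preimages of a general point under such a morphism is constant
\cite[Corollary 2.26]{GKM}, so the morphism is surjective.

Hence all moments with sum zero are attained by unmarked rational curves. For
general moments, the type of such a curve must be $3$-valent, with injective
moment map. It is then simple, since a contracted edge could be stretched and
any other flat vertex could be moved along its line without changing the
moments.
\end{proof}

\begin{lemma}[Resolving all vertices]\label{lem-resolve}
An unmarked curve $C$ of genus $g'$ without flat vertices and contracted edges
lies in the closure of the cone of a simple type of genus $g'$.
\end{lemma}

\begin{proof}
Let $V$ be a vertex. Every component of $\Gamma\setminus\{V\}$ contains an end.
Otherwise a general linear function on $\R^2$ would attain its maximum or
minimum on the closure of this component at a vertex different from $V$, which
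contradicts the balancing condition. So any numbers with sum zero on the edges
at $V$ can be extended to a flow, by leading each of them to an end.

Consequently, a general flow $\mu$ satisfies the hypothesis of Lemma
\ref{lem-star} at all vertices simultaneously. Let $C_V$ be the resulting
simple rational curve for $V$, and let $\mu^0$ be the flow of moments of $C$.
For small $\varepsilon>0$ replace each vertex $V$ by the curve
$h(V)+\varepsilon C_V$. The two ends corresponding to a bounded edge $E$ of $C$
then lie on the same line, given by the moment $\mu^0_E+\varepsilon\mu_E$, and
they point towards each other. Joining them yields simple curves of genus $g'$
and of a fixed type, which converge to $C$ as $\varepsilon\to0$.
\end{proof}

\begin{lemma}[Raising the genus]\label{lem-raise}
If $g'<g_\Delta$, every simple unmarked curve of genus $g'$ has the same image
in $\R^2$ as some boundary point of the cone of a simple type of genus $g'+1$.
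\end{lemma}

\begin{proof}
Assume first that there are points $P\ne P'$ of $\Gamma$ with $h(P)=h(P')$. We
can arrange that the directions at $P$ and $P'$ together span $\R^2$. In fact,
if they do not then $P$ and $P'$ lie in the interior of overlapping edges, and
we move both until one of them reaches a vertex. They remain distinct, as no
two edges at a vertex are parallel. Gluing $P$ to $P'$ now gives a curve of
genus $g'+1$ that is not $3$-valent and to which Lemma \ref{lem-resolve}
applies.

If $h$ is injective, then $h(\Gamma)$ is dual to a lattice triangulation of the
Newton polygon with $g'$ interior vertices \cite[Section 3]{M1}. So some
interior lattice point of the polygon is not a vertex. If this point lies on an
edge of the triangulation, the dual bounded edge has a non-primitive direction
vector. We replace it by two parallel edges with the same endpoints and the
same total direction, and apply Lemma \ref{lem-resolve} again. If the point
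lies inside a triangle, we subdivide this triangle into three. Dually, this
replaces a vertex by an arbitrarily small triangle, and gives simple curves of
genus $g'+1$ converging to the given one.
\end{proof}

\begin{proposition}[Reduction to simple types]\label{prop-boundary}
We have $S=\bigcup_\sigma\ev(\partial\sigma)$, where $\sigma$ runs over the
cones of all simple marked types of genus $g$. In particular, $S$ is a finite
union of closed rational cones of dimension less than $2n$.
\end{proposition}

\begin{proof}
The second statement follows from the first, since $\dim\sigma=2n$ by Lemma
\ref{lem-moments}. For $g'\le g$ let $Y_{g'}$ and $B_{g'}$ be the unions of the
sets $\ev(\overline\sigma)$ and $\ev(\partial\sigma)$, respectively, over all
simple $n$-marked types of genus $g'$. Boundary points give degenerate curves,
so $B_g\subset S$.

Suppose that $Q_1,\dots,Q_n$ lie on the image of a point in the closed cone of
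a simple unmarked type of genus $g'$. Assigning each $Q_i$ to a closed edge of
this type whose image contains it, and ordering the points along each edge, we
see that $Q\in Y_{g'}$. We even have $Q\in B_{g'}$ if the given point is on the
boundary of its cone, if a marking is placed at a vertex, or if two markings
are placed at the same point. As $B_{g'+1}$ is closed, Lemma \ref{lem-raise}
therefore gives $Y_{g'}\subset B_{g'+1}\subset Y_{g'+1}$ for $g'<g$. Thus
\begin{equation}\label{eq-lower}
  Y_{g'}\subset B_g\qquad\text{for all } g'<g.
\end{equation}

Now let $Q$ lie on a degenerate curve, and let $C$ be obtained from this curve
by forgetting the markings. If $C$ is simple of genus $g$, then a marking lies
over a vertex of $C$ or two markings lie over the same point, and so
$Q\in B_g$.

Otherwise we modify $C$ as follows. If there is a contracted bounded edge, we
shrink it to length zero. If there is none but there is a flat vertex $V$, then
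$V$ has an adjacent bounded edge because $\Delta$ spans $\R^2$. We move $V$ in
the direction of this edge until some bounded edge has length zero. By the
balancing condition there are edges on both sides of $V$, so this does not
change the image.

Both operations decrease the number of bounded edges and do not increase the
genus. So we arrive at a curve of some genus $g'\le g$ with the same image,
without flat vertices and contracted edges, which is still not simple of genus
$g$. By Lemma \ref{lem-resolve} it lies in the closed cone of a simple type of
genus $g'$. If $g'=g$ it lies on the boundary, so $Q\in B_g$. If $g'<g$ we
conclude the same from \eqref{eq-lower}.
\end{proof}

It remains to realize these boundary points algebraically.

\begin{construction}[The space of algebraic maps]\label{con-maps}
Let $\mathcal U$ be the coarse moduli space of smooth complex marked curves
$(\Sigma;p_1,\dots,p_n,q_1,\dots,q_m)$ of genus $g$ with a map $f$ of degree
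$\Delta$ to $(\C^*)^2$. As $f$ is determined by the marked curve and $f(p_1)$,
this is a closed subvariety of $M_{g,n+m}\times(\C^*)^2$. It comes with
morphisms
\[ e=(f(p_1),\dots,f(p_n)):\mathcal U\to(\C^*)^{2n}\qquad\text{and}\qquad
   \pi:\mathcal U\to\overline M_{g,n+m}. \]
On the level of stacks, forgetting $p_1,\dots,p_n$ is a smooth morphism with
irreducible fibers. So each irreducible component of $\mathcal U$ is preserved
by moving the points $p_i$ while keeping $\Sigma$, the $q_j$, and $f$ fixed.
Let $Z\subset\overline M_{g,n+m}$ be the finite set of stable curves with the
maximal number $3g-3+m+n$ of nodes.
\end{construction}

The realizability of general simple curves goes back to Mikhalkin \cite{M1}. We
need a version that includes the boundary of the cone and keeps track of the
component. We prove it by the method of periods of logarithmic differentials,
which is used for this purpose by Lang \cite{L}. Much finer expansions of such
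periods can be found in \cite{HN}.

\begin{lemma}[Realizing a closed simple cone]\label{lem-realize}
Let $\sigma$ be the cone of a simple marked type of genus $g$. There is an
irreducible component $U_\sigma$ of $\mathcal U$ with the following properties.
\begin{itemize}
\item[(a)] For every rational point $C\in\partial\sigma$ there is an
$x\in U_\sigma(K)$ with $\ord e(x)=\ev(C)$ and $\lim\pi(x)\notin Z$.
\item[(b)] The morphism $e$ is dominant on $U_\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Sigma_0$ be the stable curve whose dual graph is the graph $\Gamma$ of
$\sigma$. All its components are rational with three special points. Its
universal deformation $(\Sigma_s)$ is defined over a polydisc with one
coordinate $s_E$ for each bounded edge $E$, and has the equation $zz'=s_E$ near
the corresponding node \cite[Chapter XI]{ACG}.

The spaces $H^0(\omega_{\Sigma_s}(q_1+\dots+q_m))$ form a vector bundle of rank
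$m+g-1$. Integrate over the vanishing cycles and over small loops around the
$q_j$, and divide by $2\pi i$. This maps the bundle holomorphically to the
space of complex flows on $\Gamma$ that vanish on the markings, which has the
same dimension. The map is an isomorphism at $s=0$, since a form with simple
poles on $\PP^1$ is determined by its residues. So, after shrinking the
polydisc, there is a holomorphic family of $\C^2$-valued forms $\omega$ whose
flow is given by the direction vectors $v_E$ of $\sigma$.

Near the node of an oriented edge $E$, let $z$ be the coordinate on the side of
its initial vertex. Then
\[ \omega=\big(v_E+z\,a(z,s)+z'\,b(z',s)\big)\,\frac{dz}z \]
with holomorphic $a$ and $b$. For a small constant $\varepsilon$, the integral
of $\omega$ from $z=\varepsilon$ to $z'=\varepsilon$ is thus $v_E\log s_E$ plus
a holomorphic function of $s$. The integrals along paths away from the nodes
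are holomorphic in $s$ as well. So for a path $\gamma$ in $\Sigma_s$ that is
closed or joins two of the $p_i$ we get, coordinatewise,
\begin{equation}\label{eq-period}
  \exp\int_\gamma\omega=\exp(\eta_\gamma(s))\cdot\prod_Es_E^{\,v_E}.
\end{equation}
Here the product runs over the oriented edges traversed by $\gamma$, and
$\eta_\gamma$ is holomorphic on the whole polydisc.

The periods of $\omega$ over the vanishing cycles and around the $q_j$ lie in
$2\pi i\,\Z^2$. So on a smooth fiber $f=\exp\int\omega$ is a well-defined map
of degree $\Delta$ as soon as \eqref{eq-period} equals $1$ for lifts of a basis
of $H_1(\Gamma,\Z)$. These equations have the form $s^A\exp(\eta(s))=1$, where
$A$ is the matrix of the loop equations of $\sigma$. By Lemma
\ref{lem-moments} it has rank $2g$, so we can write $\eta=A\xi$ with $\xi$
holomorphic. Replace the coordinates $s_E$ by $s_E\exp(\xi_E(s))$ and shrink
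the polydisc again. This preserves the shape of \eqref{eq-period}, and our
equations become $s^A=1$.

For large $R$ consider the convex set
\[ \Omega=\{(w_E)_E:\ w_E\in\C,\ Aw=0,\ \operatorname{Re}w_E<-R
   \text{ for all }E\}. \]
It is non-empty since the kernel of $A$ contains a vector of positive lengths.
Setting $s_E=\exp(w_E)$ and prescribing $f(p_1)$ gives a holomorphic map
$\Omega\times(\C^*)^2\to\mathcal U$. Its source is a connected manifold, so its
image lies in an irreducible component $U_\sigma$.

Let $C\in\overline\sigma$ be a rational point, with edge lengths $\ell_E\ge0$,
and pick $w\in\Omega$. As $A\ell=0$, the arc
\[ s_E=\exp(w_E)\,t^{\ell_E},\qquad f(p_1)=t^{h(x_1)} \]
is a point $x\in U_\sigma(K)$. Applying \eqref{eq-period} to paths from $p_1$
to the other $p_i$ shows that $\ord e(x)=\ev(C)$. The nodes of $\lim\pi(x)$
correspond to the edges with $\ell_E>0$. This proves (a).

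For $C\in\sigma$ the tropicalization of $x$ is $C$. By Construction
\ref{con-maps} and Remark \ref{rem-trop}, we can now move the $p_i$ within
$U_\sigma$ so that $\ord e(x)$ becomes any rational configuration on the image
of $C$. So we obtain all rational configurations on all curves with rational
coordinates of the unmarked type underlying $\sigma$. By Lemma
\ref{lem-moments} this type has $n$ edges whose moments are coordinates on its
cone. Placing one point on each of these edges gives all rational points of a
non-empty open subset of $\R^{2n}$. Hence $e(U_\sigma)$ lies in no
hypersurface, which proves (b).
\end{proof}

\begin{theorem}[Special position in arbitrary genus]\label{thm-genus}
Let $\Delta$ span $\R^2$, let $0\le g\le g_\Delta$, and let $n=|\Delta|+g-1$.
Then the set $S\subset\R^{2n}$ of points in special position for plane curves
of degree $\Delta$ and genus $g$ is the support of a tropical fan of
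codimension $1$ with positive weights.
\end{theorem}

\begin{proof}
Let $U$ be the union of the components $U_\sigma$ of Lemma \ref{lem-realize}.
Then $e$ is dominant on each of them. If $x\in U(K)$ and $\lim\pi(x)\notin Z$,
the tropicalization of $x$ is a degenerate curve through $\ord e(x)$, so this
point lies in $S$. Conversely, by Proposition \ref{prop-boundary} a rational
point of $S$ is the image of a rational point of some $\partial\sigma$. By
Lemma \ref{lem-realize} it is therefore of the form $\ord e(x)$ with
$\lim\pi(x)\notin Z$. Together with the second statement of Proposition
\ref{prop-boundary}, this verifies all hypotheses of Proposition
\ref{prop-crit}.
\end{proof}

\begin{corollary}[Chambers of general position]\label{cor-chambers}
In the situations of Theorems \ref{thm-rational} and \ref{thm-genus}, the
connected components of the complement of $S$ are the interiors of the maximal
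cones of the normal fan of a lattice polytope. In particular, they are convex.
\end{corollary}

\begin{proof}
In both cases we have shown that $S=T(G)$ for a Laurent polynomial $G$. Take
its Newton polytope.
\end{proof}

We finish with version (v1) of special position, i.e.\ the set $S_1$ of
configurations lying on infinitely many curves. In
\cite[Proposition 3.10 and Corollary 3.11]{GS} it is stated to be the support
of a cycle for rational plane curves. The proof starts from the existence of a
string, i.e.\ a path between two ends that avoids the markings, in every
$3$-valent curve that moves with its markings fixed. However, a flat vertex can
move without any string, and the statement fails in general.

\begin{example}[Version (v1) does not give a cycle]\label{ex-v1}
Let $g=0$, $n=4$, and
\[ v_1=(0,1),\quad v_2=(2,-1),\quad v_3=(2,3),\quad v_4=(-3,-3),\quad
   v_5=(-1,0). \]
No two of these vectors are parallel. The only sums $v_i+v_j$ with $i\ne j$
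that are parallel to one of them are $v_1+v_2=(2,0)$ and $v_3+v_4=(-1,0)$. So
in an unmarked rational curve no edge is contracted, and for $i\le4$ the only
edge parallel to $v_i$ is the $i$-th end. Moreover, exactly one $3$-valent type
$\alpha_0$ is not simple. In it the ends $1,2$ meet at a point $P$, the ends
$3,4$ meet at a point $P'$, and the fifth end is attached at a flat vertex
between them. The only linear relation among the moments of the first four ends
on $\alpha_0$ is $\mu_1+\mu_2+2\mu_3+2\mu_4=0$.

Let $\sigma_0$ be the cone obtained from $\alpha_0$ by putting $x_i$ on the
$i$-th end. Moving the flat vertex shows that $\ev(\sigma_0)\subset S_1$, where
\[ \ev(\sigma_0)=\{(P+t_1v_1,P+t_2v_2,P'+t_3v_3,P'+t_4v_4):\
   t_i>0,\ P-P'\in\R_{>0}\cdot(1,0)\}. \]
This cone has dimension $7$. Let $\rho$ be its facet given by $P=P'$.

The closure of $S_1$ is the union of the sets $\ev(\overline\sigma)$ over the
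maximal cones $\sigma$ on which $\ev$ is not injective. Suppose that such a set
contains an open subset of $\rho$. As the four points of a general
configuration in $\rho$ are distinct, the markings of $\sigma$ are attached at
distinct points of edges $E_1,\dots,E_4$ of a $3$-valent unmarked type
$\alpha$. The moments of these edges are linearly dependent on the
$4$-dimensional cone of $\alpha$, since otherwise $\ev$ would be injective on
$\sigma$. This gives a non-trivial relation $\sum_ic_i\det(Q_i,v_{E_i})=0$ on
$\rho$. Varying $t_i$ shows that $E_i$ is the $i$-th end whenever $c_i\ne0$.
But on a simple type the moments of the first four ends are independent by
Lemma \ref{lem-moments}. So $\alpha=\alpha_0$, all $c_i$ are non-zero, and
$\sigma=\sigma_0$.

Near a general point of $\rho$, the closure of $S_1$ is therefore a single
half-hyperplane in $\R^8$. No non-zero weight makes it balanced.
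\hfill$\circ$
\end{example}

\end{document}
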